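\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\let\f=\varphi
\let\la=\lambda
\let\e=\varepsilon

\begin{document}
\title[Weighted weak and strong type inequalities]{On the equivalence of weighted weak and strong type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every operator and every $p\ge2$, the multiplier weak type inequality and the strong type inequality have the same optimal dependence on the matrix $A_p$ constant. For $1<p<2$ we find the largest possible gap between them. For scalar weights and all $1\le p<\infty$ we identify the optimal weak type constant of an arbitrary operator: it is the $L^p(w)$ bound for the part of $Tf$ lying in $[w]_{A_p}$ consecutive dyadic levels. Sharp bounds for several classical operators follow.
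\end{abstract}

\maketitle

\section{Introduction}
This paper concerns two ways of writing a weighted weak type inequality for an operator $T$ on $\R^d$. Given a scalar weight $w$ and $1\le p<\infty$, the weight may act as a multiplier,
\begin{equation}\label{mult}
|\{x:|w(x)^{1/p}T(w^{-1/p}f)(x)|>\alpha\}|\le\frac{C^p}{\alpha^p}\int_{\R^d}|f|^p,
\end{equation}
or as a measure,
\begin{equation}\label{meas}
w\{x:|Tf(x)|>\alpha\}\le\frac{C^p}{\alpha^p}\int_{\R^d}|f|^pw.
\end{equation}
Both follow from the boundedness of $T$ on $L^p(w)$. The first form goes back to Muckenhoupt and Wheeden \cite{MW77} and is one of the mixed inequalities studied by Sawyer~\cite{S85}.

Much of the recent interest in (\ref{mult}) comes from the fact that it extends directly to $n\times n$ matrix weights $W$. For an operator $T$ acting on ${\mathbb C}^n$-valued functions, and for the Christ--Goldberg maximal operator \cite{CG01,G03}, put
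$$T_{W,p}f:=W^{1/p}T(W^{-1/p}f),\qquad M_{W,p}f(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W^{1/p}(x)W^{-1/p}(y)f(y)|dy.$$
For fixed $n$ and $t\ge1$, the optimal weak and strong type constants are
$$\f_{T,p}(t):=\sup_{[W]_{A_p}\le t}\|T_{W,p}\|_{L^p\to L^{p,\infty}},\qquad
{\mathcal S}_{T,p}(t):=\sup_{[W]_{A_p}\le t}\|T_{W,p}\|_{L^p\to L^p}.$$

The study of $\f_{T,p}$ was begun by Cruz-Uribe et al. \cite{CUIMPRR21} for $p=1$ and by Cruz-Uribe and Sweeting \cite{CUS23} for $p>1$. Lerner, Li, Ombrosi and Rivera-R\'ios \cite{LLOR23,LLOR24} obtained the first sharp results. The questions they left open were answered by Bu, Yang and Yuan \cite{BYY26b} and by Cen and Lu \cite{CL26}. For $p>1$ the outcome is the following.

\begin{theoremLetter}[\cite{CUS23,LLOR24,BYY26b,CL26}]\label{thm:A}
Let $1<p<\infty$, and let $T$ be a Dini-continuous Calder\'on--Zygmund operator.
\begin{enumerate}[\rm(a)]
\item For every $n$, $\f_{M,p}(t)\simeq t^{\min(\frac2p,\frac1{p-1})}$.
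\item For $n=1$, $\f_{T,p}(t)\lesssim t^{\max(1,\frac2p)}$.
\item For $n\ge2$, $\f_{T,p}(t)\lesssim t^{1+\frac1p\min(1,\frac1{p-1})}$.
\end{enumerate}
The bounds in {\rm(b)} and {\rm(c)} are sharp for the Hilbert transform.
\end{theoremLetter}

The lower bounds here rest on weights built for the particular operator and the particular range of $p$. The answers, however, follow a pattern. The sharp strong type exponents in the three cases are $\frac1{p-1}$ \cite{B93,IM19}, $\max(1,\frac1{p-1})$ \cite{H12}, and $1+\frac1{p(p-1)}$ \cite{CIM18,DPTV24,JQWX26,BYY26a}. Each of them exceeds the weak type exponent by the same number
$$\kappa_p:=\max\Big(0,\frac{2-p}{p(p-1)}\Big).$$
Cen and Lu \cite{CL26} met this number also for maximal operators over restricted families of cubes.

We will show that the lower bounds do not depend on any property of the operators. From now on $T$ is an \emph{arbitrary} map from a fixed class ${\mathcal D}$ of nonzero, bounded, compactly supported functions to a.e. finite measurable functions. Neither linearity nor sublinearity is assumed, and the norms of $T_{W,p}$ are computed on $W^{1/p}{\mathcal D}$. We use only the identity
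\begin{equation}\label{cov}
|T_{uW,p}(u^{1/p}f)|=u^{1/p}|T_{W,p}f|\qquad(u\text{ a scalar weight}),
\end{equation}
so $M_{W,p}$ is covered too.

We write $F\preceq G$ if $F(t)\le CG(Ct)$ for all $t\ge1$, with $C$ depending only on $d$ and $p$. We write $F\asymp G$ if $F\preceq G$ and $G\preceq F$.

\begin{theorem}\label{ws}
Let $1<p<\infty$. For every operator $T$ and every matrix size $n$,
$$\f_{T,p}(t)\le{\mathcal S}_{T,p}(t)\preceq t^{\kappa_p}\f_{T,p}(t).$$
In particular, $\f_{T,p}\asymp{\mathcal S}_{T,p}$ for all $p\ge2$.
\end{theorem}

For scalar weights we can determine $\f_{T,p}$ in the whole range of $p$. Let $\psi_{T,p}(t)$ be the least constant such that
$$\Big(\int_{\{\la<|Tf|\le2^t\la\}}|Tf|^pw\Big)^{1/p}\le\psi_{T,p}(t)\|f\|_{L^p(w)}$$
whenever $[w]_{A_p}\le t$, $f\in{\mathcal D}$ and $\la>0$. This is the strong type inequality restricted to $t$ consecutive dyadic levels of $Tf$, and the weight enters it only as a measure.

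\begin{theorem}\label{exact}
Let $n=1$ and $1\le p<\infty$. For every operator $T$,
$$\f_{T,p}\asymp\psi_{T,p}.$$
\end{theorem}

Inequality (\ref{meas}) controls one dyadic level at a time. Let ${\mathcal N}_{T,p}(t)$ be the least constant for which it holds for all $w$ with $[w]_{A_p}\le t$. Theorem \ref{exact} then compares the two weak types.

\begin{cor}\label{comp}
Let $n=1$ and $1\le p<\infty$. For every operator $T$,
$${\mathcal N}_{T,p}(t)\preceq\f_{T,p}(t)\preceq t^{1/p}{\mathcal N}_{T,p}(t).$$
\end{cor}

Inequalities (\ref{mult}) and (\ref{meas}) are the cases $\beta=\frac1p$ and $\beta=0$ of the mixed inequalities
$$\|w^\beta Tf\|_{L^{p,\infty}(w^{1-p\beta})}\le C\|f\|_{L^p(w)}\qquad(\beta\in\R).$$
Let $\f^\beta_{T,p}(t)$ be the least constant here over $[w]_{A_p}\le t$. The next result shows that this scale has at most three different members.

\begin{theorem}\label{scale}
Let $n=1$, $1\le p<\infty$ and $\beta\ne0$. For every operator $T$ we have $\f^\beta_{T,p}\asymp\psi_{T,p}$ if $\beta(p-1)\ne1$, and $\f^\beta_{T,p}\asymp{\mathcal S}_{T,p}$ if $\beta(p-1)=1$. The constants may depend on $\beta$.
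\end{theorem}

These results convert known weighted estimates into sharp multiplier estimates. We give four instances.

\begin{theorem}\label{appl}
Let $1<p<\infty$. In each of the following cases $\f_{T,p}(t)\lesssim t^\gamma$, and $\gamma$ cannot be decreased.
\begin{enumerate}[\rm(i)]
\item $n\ge2$, $T$ is a Riesz transform, and $\gamma=1+\frac1p\min(1,\frac1{p-1})$.
\item $n=1$, $T$ is the $m$th order commutator of a Dini-continuous Calder\'on--Zygmund operator with a real $b\in BMO$, and $\gamma=m\max(1,\frac1{p-1})+\max(1,\frac2p)$.
\item $n=1$, $T$ is the intrinsic square function, $\gamma=\frac2p$ for $p\le2$, and $\gamma=\max(\frac12,\frac1{p-1})$ for $p\ge2$.
\item $n=1$, $d\ge2$, $p=2$, $T$ is a rough homogeneous singular integral with bounded angular part of mean zero, and $\gamma=\frac32$.
\end{enumerate}
In {\rm(ii)} and {\rm(iv)} optimality means that it holds for some operator of the class.
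\end{theorem}

We add several comments.
\begin{itemize}
\item Theorem \ref{ws} derives every lower bound in Theorem \ref{thm:A} from the known strong type examples. The maximal operator shows that $\kappa_p$ cannot be decreased.
\item Corollary \ref{comp} and Muckenhoupt's bound ${\mathcal N}_{M,p}(t)\lesssim t^{1/p}$ give the scalar estimate $\f_{M,p}(t)\lesssim t^{2/p}$ of \cite{LLOR24}. The two ends of the corollary are attained by the identity and, for $p\le2$, by $M$.
\item For (\ref{meas}) there are two classical routes from weak to strong type. Buckley~\cite{B93} uses interpolation and the openness of the $A_p$ condition, at the cost of a power of $[w]_{A_p}$. P\'erez, Treil and Volberg \cite{PTV10} use the weak type of both a Calder\'on--Zygmund operator and its adjoint. Theorem \ref{ws} needs one inequality at one exponent. This matters for matrix weights, where openness fails \cite{B01}.
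\item Combined with the extrapolation theorem of Bownik and Cruz-Uribe \cite{BCU22}, Theorem \ref{ws} shows that matrix weak type bounds for a single $p>1$ imply strong type bounds for all $p>1$. Earlier extrapolation results for scalar mixed inequalities \cite{CUMP05,OP16} start from strong type comparisons for all $A_\infty$ weights.
\item The supremum over weights is essential. For an individual weight, (\ref{mult}) can hold when the strong type fails, see \cite{MW77,Sw24}.
\item For matrix weights and $1<p<2$ our results give only lower bounds for $\f_{T,p}$. We also do not reprove the upper bound in Theorem \ref{thm:A}(b), which we use for commutators.
\end{itemize}

The proofs have two steps. First, any $A_p$ weight can be raised on a small set by a prescribed factor up to $2^{t}$, at a bounded cost in its $A_p$ constant. This merges $t$ levels of a function into one. The local profile we use is modelled on the examples in \cite{LLOR23,LLOR24}. Second, a partition of unity made of $A_p$ weights reduces a given estimate to estimates involving about $t$ levels.

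Here is the plan of the paper. After the preliminaries of Section 2, we construct the raised weight in Section 3. Theorem \ref{ws} is proved in Section 4, the scalar results in Section 5, and Theorem \ref{appl} in Section 6.

The notation $A\lesssim B$ stands for $A\le CB$, and $A\simeq B$ for a two-sided estimate. In Sections 2--5 the constants depend only on $d$, $p$ and, where these occur, on the parameters $N$ and $\beta$.

\section{Preliminaries}
Cubes are closed and have sides parallel to the axes. We write $\av h_Q$ for the average of $h$ over $Q$ and $\av h_{r,Q}:=\av{|h|^r}_Q^{1/r}$, with the essential supremum when $r=\infty$.

\subsection{Scalar weights}
For $1\le p<\infty$,
$$[w]_{A_p}:=\sup_Q\av w_Q\av{w^{-1/p}}_{p',Q}^p.$$
By H\"older's inequality, for $0\le\theta\le1$,
\begin{equation}\label{geom}
[w_0^{1-\theta}w_1^\theta]_{A_p}\le[w_0]_{A_p}^{1-\theta}[w_1]_{A_p}^\theta.
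\end{equation}
Choosing on each cube the index $i$ for which $\av{w_i^{-1/p}}_{p',Q}$ is larger, we also see that
\begin{equation}\label{min}
[\min(w_0,w_1)]_{A_p}\le2^{p-1}\max([w_0]_{A_p},[w_1]_{A_p}).
\end{equation}

\begin{prop}[\cite{HP13}]\label{rh}
There is $c_d\ge1$ such that if $[w]_{A_p}\le t$ and $r=1+\frac1{c_dt}$, then $\av w_{r,Q}\le2\av w_Q$ for every cube $Q$.
\end{prop}

Let $1<q<\infty$ and $v\in A_q$, and let $h\in L^q(v)$ be non-negative and nonzero. The Rubio de Francia majorant of $h$ is ${\mathcal R}h:=\sum_{j\ge0}(2\|M\|_{L^q(v)})^{-j}M^jh$. It is positive, and by Buckley's theorem \cite{B93},
\begin{equation}\label{rdf}
h\le{\mathcal R}h,\qquad\|{\mathcal R}h\|_{L^q(v)}\le2\|h\|_{L^q(v)},\qquad[{\mathcal R}h]_{A_1}\lesssim[v]_{A_q}^{\frac1{q-1}}.
\end{equation}

\subsection{Matrix weights}
A matrix weight $W$ is a locally integrable function with values in the positive definite $n\times n$ matrices. When $p=1$ we consider only $n=1$. Put
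$$K(x,y):=\|W^{1/p}(x)W^{-1/p}(y)\|,\qquad\omega_Q(x):=\av{K(x,\cdot)}_{p',Q}^p\quad(x\in\R^d).$$
Roudenko's constant \cite{R03} is
$$[W]_{A_p}:=\sup_QA_p(W;Q),\qquad A_p(W;Q):=\av{\omega_Q}_Q.$$
If it is finite, then $\|W^{-1/p}\|\in L^{p'}_{\rm loc}$, and so $\omega_Q$ is finite everywhere. Since $K(x,z)\le K(x,y)K(y,z)$, each of the functions $\omega=\omega_Q$ and $\omega=K(x_0,\cdot)^{-p}$ satisfies
\begin{equation}\label{lip}
\omega(x)\le K(x,y)^p\omega(y)\qquad(x,y\in\R^d).
\end{equation}
Any positive function with this property has $[\omega]_{A_p}\le[W]_{A_p}$, directly from the definitions. Thus, if $p>1$ and $[W]_{A_p}\le t$, then for all $Q$ and $x_0$,
\begin{equation}\label{scal}
[\omega_Q]_{A_p}\le t,\qquad[K(x_0,\cdot)^{p'}]_{A_{p'}}\le t^{\frac1{p-1}}.
\end{equation}

For scalar weights the next lemma is a standard tool in the theory of commutators, see \cite{CPP12,HP13}.

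\begin{lemma}\label{tilt}
Let $1<p<\infty$, $[W]_{A_p}\le t$ and $L:=\max(t,t^{\frac1{p-1}})$. There is $c=c(d,p)>0$ such that $[e^bW]_{A_p}\le4^pt$ for every real $b$ with $\|b\|_{BMO}\le c/L$.
\end{lemma}

\begin{proof}
Fix $Q$. Subtracting a constant, we may assume that $\av b_Q=0$. Let $r:=1+\frac1{c_dL}$. If $c$ is small, the John--Nirenberg inequality gives
$$\av{e^b}_{r',Q}\le2,\qquad\av{e^{-b/(p-1)}}_{r',Q}\le2.$$
By (\ref{scal}), Proposition \ref{rh} applies with this $r$ to $\omega_Q$ and to $K(x,\cdot)^{p'}$. Hence H\"older's inequality yields
$$\av{K(x,\cdot)^{p'}e^{-b/(p-1)}}_Q^{p-1}\le4^{p-1}\omega_Q(x),$$
and then $A_p(e^bW;Q)\le4^{p-1}\av{e^b\omega_Q}_Q\le4^p\av{\omega_Q}_Q\le4^pt$.
\end{proof}

\section{Raising a weight on a small set}
The following lemma is the main ingredient of the paper. Note that the bound in (i) is of order $t$, although the factor $u$ may itself have $A_p$ constant of order $t$.

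\begin{lemma}\label{lift}
Let $1\le p<\infty$, $N\ge1$ and $[W]_{A_p}\le t$. If $p=1$, assume that $W$ is a positive continuous scalar weight. Let $E$ be a bounded set of positive measure, $\mu$ a positive integrable function on $E$, and $\nu\ge0$ a nonzero integrable function on $\R^d$. For every measurable $a:E\to[1,2^{Nt}]$ there are a bounded scalar weight $u\ge1$ and a set $E'\subset E$ such that
\begin{enumerate}[\rm(i)]
\item $[uW]_{A_p}\lesssim t$;
\item $\int u\nu\lesssim\int\nu$;
\item $a/2\le u\le2a$ on $E'$, and $\int_{E'}u\mu\gtrsim\int_E\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf The profile.} For $1\le A\le2^{Nt}$ and $s>0$, let
$$\eta_A(s):=\min\Big\{A,\ \max\Big(1,\frac1{ts},\frac1{As^2}\Big)\Big\},\qquad\eta_A(0):=A.$$
This function is non-increasing, equals $A$ on $[0,1/A]$, and equals $1$ on $[1,\infty)$. It satisfies
\begin{equation}\label{doub}
\eta_A(2^{-d}s)\le4^d\eta_A(s).
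\end{equation}
Integrating separately over $[0,1/A]$ and $[1/A,1]$, we get $\int_0^1\eta_A\le3+\frac{\log A}t\lesssim1$. Also $\eta_A(s)\ge\frac1{ts}$ for $1/A\le s\le1$, and $\eta_A$ is constant for smaller $s$. Therefore
\begin{equation}\label{prof}
\int_0^1\eta_A\lesssim1,\qquad\frac1s\int_0^s\eta_A\lesssim t\,\eta_A(s)\quad(0<s\le1).
\end{equation}

{\bf The cubes.} Extend $\mu$ by zero. Adding a multiple of $\chi_E$ to $\nu$, we may assume that $\nu>0$ on $E$; this can be done so that $\int\nu$ only doubles. By the Lebesgue differentiation theorem, for a.e. $z\in E$ all sufficiently small cubes $R$ centred at $z$ satisfy
\begin{gather}
\av{K(\cdot,z)}_{p,R}\le2,\qquad\av{K(z,\cdot)}_{p',R}\le2,\label{L1}\\
\nu(z)/2\le\av\nu_R\le2\nu(z),\qquad\av\mu_R\le2\mu(z),\label{L2}\\
|\{x\in R\cap E:\ \mu(x)\ge\mu(z)/2,\ a(z)/2\le a(x)\le2a(z)\}|\ge|R|/2.\label{L3}
\end{gather}
For (\ref{L1}) we use the Lebesgue points of $W^{1/p}\in L^p_{\rm loc}$ and $W^{-1/p}\in L^{p'}_{\rm loc}$, or continuity when $p=1$.

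By Vitali's covering theorem there are finitely many pairwise disjoint cubes $P_j$, with centres $z_j\in E$, such that
\begin{equation}\label{vit}
\sum_j\int_{P_j}\mu\ge\frac12\int_E\mu
\end{equation}
and (\ref{L1})--(\ref{L3}) hold for every cube $R\subseteq P_j$ centred at $z_j$. We call such cubes $R$ \emph{central}.

For $x\in P_j$ let $R_x$ be the smallest central cube containing $x$, and define
$$u(x):=\eta_{a(z_j)}\big(|R_x|/|P_j|\big).$$
Outside the cubes $P_j$ put $u:=1$. On $P_j$ the superlevel sets of $u$ are central cubes, up to null sets. So for $h\ge0$ and a central cube $R\subseteq P_j$,
\begin{equation}\label{cake}
\int_Ruh\le\Big(\sup_{R'}\av h_{R'}\Big)\int_Ru,\qquad\int_Ru=|P_j|\int_0^{|R|/|P_j|}\eta_{a(z_j)},
\end{equation}
where the supremum is over central cubes $R'\subseteq R$.

{\bf Proof of (ii) and (iii).} By (\ref{cake}), (\ref{prof}) and (\ref{L2}),
$$\int_{P_j}u\nu\lesssim\nu(z_j)|P_j|\le2\int_{P_j}\nu,$$
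which gives (ii).

Let $E_j'$ be the set in (\ref{L3}) for the central cube of measure $|P_j|/a(z_j)$, and let $E':=\cup_jE_j'$. On $E_j'$ we have $u=a(z_j)$, and hence $a/2\le u\le2a$. Moreover,
$$\int_{E_j'}u\mu\ge a(z_j)\,\frac{\mu(z_j)}2\,\frac{|P_j|}{2a(z_j)}\ge\frac18\int_{P_j}\mu.$$
With (\ref{vit}), this proves (iii).

{\bf Proof of (i).} For every cube $Q$,
\begin{equation}\label{basic}
A_p(uW;Q)\le\frac{\av{u\omega_Q}_Q}{\inf_Qu},
\end{equation}
where $\omega_Q$ is formed from $W$. We distinguish two cases.

\vskip1mm
{\bf Case 1.} $Q$ lies in some $P_j$. Let $R$ be the smallest central cube containing $Q$, and put $s:=|R|/|P_j|$ and $\eta:=\eta_{a(z_j)}$. Then $\inf_Qu\ge\eta(s)$.

If $\ell(Q)\le\ell(R)/4$, then $|R_x|\ge2^{-d}|R|$ for all $x\in Q$. By (\ref{doub}), $u\le4^d\eta(s)$ on $Q$, and (\ref{basic}) is at most $4^dt$.

Otherwise $|R|\le4^d|Q|$, and (\ref{L1}) gives
$$\omega_Q(x)\le K(x,z_j)^p\av{K(z_j,\cdot)}_{p',Q}^p\lesssim K(x,z_j)^p.$$
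From this, by (\ref{cake}), (\ref{L1}) and (\ref{prof}),
$$\av{u\omega_Q}_Q\lesssim\av{uK(\cdot,z_j)^p}_R\lesssim\frac1s\int_0^s\eta\lesssim t\,\eta(s).$$
Thus (\ref{basic}) is again $\lesssim t$.

\vskip1mm
{\bf Case 2.} $Q$ lies in no $P_j$. Suppose that $P_j$ meets $Q$ and $\ell(P_j)>4\ell(Q)$. Then every $x\in Q\cap P_j$ is within $\ell(P_j)/4$ of the boundary of $P_j$ in the maximum norm. Hence $|R_x|\ge2^{-d}|P_j|$, and $u(x)\le4^d$ by (\ref{doub}).

All the other cubes $P_j$ that meet $Q$ lie in $9Q$. Put $\omega:=\omega_{9Q}$, so that $\omega_Q\lesssim\omega$. By (\ref{lip}), H\"older's inequality and (\ref{L1}),
$$\omega(z_j)^{1/p}\le\av{K(z_j,\cdot)\omega^{1/p}}_{P_j}\le2\av\omega_{P_j}^{1/p}.$$
Using (\ref{lip}) again, and then (\ref{cake}), (\ref{L1}) and (\ref{prof}), we obtain
$$\int_{P_j}u\omega\le\omega(z_j)\int_{P_j}uK(\cdot,z_j)^p\lesssim\omega(z_j)|P_j|\lesssim\int_{P_j}\omega.$$
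The cubes $P_j$ are disjoint, so
$$\int_Qu\omega_Q\lesssim\int_Q\omega+\sum_{j:P_j\subset9Q}\int_{P_j}u\omega\lesssim\int_{9Q}\omega\lesssim t|Q|.$$
Since $u\ge1$, (\ref{basic}) is $\lesssim t$ in this case too.
\end{proof}

\section{From weak to strong type}
In this section we prove Theorem \ref{ws}. We first show that the weak type inequality controls $t$ levels of $T_{W,p}f$ at once.

\begin{prop}\label{window}
Let $1<p<\infty$, $[W]_{A_p}\le t$ and $f\in W^{1/p}{\mathcal D}$. Suppose that $G\le|T_{W,p}f|$ and $2^{-Nt}\Lambda\le G\le\Lambda$ on a set $E$, for some $\Lambda>0$. Then
$$\int_EG^p\lesssim\f_{T,p}(Ct)^p\int_{\R^d}|f|^p.$$
\end{prop}

\begin{proof}
We may assume that $E$ is bounded and has positive measure. Apply Lemma~\ref{lift} with $\mu=G^p$, $\nu=|f|^p$ and $a=(\Lambda/G)^p\le2^{pNt}$. On $E'$ we have $\Lambda^p/2\le uG^p\le2\Lambda^p$. By (\ref{cov}), $|T_{uW,p}(u^{1/p}f)|^p\ge\Lambda^p/2$ there. Therefore
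$$\int_EG^p\lesssim\int_{E'}uG^p\le2\Lambda^p|E'|\le4\|T_{uW,p}(u^{1/p}f)\|_{L^{p,\infty}}^p\le4\f_{T,p}(Ct)^p\int u|f|^p.$$
It remains to use part (ii) of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ws}]
The first inequality is Chebyshev's. For the second, let $[W]_{A_p}\le t$ and $f\in W^{1/p}{\mathcal D}$. It suffices to estimate $\|G\|_{L^p}$ for a nonzero, bounded, compactly supported $G$ with $0\le G\le|T_{W,p}f|$.

Let $h:={\mathcal R}G$ be the majorant in unweighted $L^p$, so that $[h]_{A_1}\lesssim1$. By Jensen's inequality, $\av{\log(h/\operatorname{ess\,inf}_Qh)}_Q\le\log[h]_{A_1}$ for every $Q$. Hence $\|\log h\|_{BMO}\lesssim1$.

Put $L:=\max(t,t^{\frac1{p-1}})$ and $\theta:=c/L$, with a small constant $c=c(d,p)\le1$. For $k\in{\mathbb Z}$ define
$$u_k:=2^{-\theta|\log_2h-kt|},\qquad E_k:=\{2^{kt}\le h<2^{(k+1)t},\ h\le4G\}.$$
We have $\|\log u_k\|_{BMO}\lesssim\theta$. So, for $c$ small enough, Lemma \ref{tilt} gives $[u_kW]_{A_p}\le4^pt$. Summing a geometric series, we also get
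\begin{equation}\label{pou}
\sum_ku_k\le2\sum_{j\ge0}2^{-\theta tj}\lesssim\frac Lt.
\end{equation}

On $E_k$ we have $\frac12\le u_k\le1$ and $h/4\le G\le h$. Thus $u_k^{1/p}G$ lies between $2^{kt-3}$ and $2^{(k+1)t}$ on $E_k$. By (\ref{cov}) it is dominated by $|T_{u_kW,p}(u_k^{1/p}f)|$. Proposition \ref{window}, applied to the weight $u_kW$ with $4^pt$ in place of $t$, yields
\begin{equation}\label{piece}
\int_{E_k}G^p\le2\int_{E_k}u_kG^p\lesssim\f_{T,p}(Ct)^p\int u_k|f|^p.
\end{equation}

Finally, $\int_{\{h>4G\}}G^p\le4^{-p}\|h\|_{L^p}^p\le\frac12\|G\|_{L^p}^p$. So the sets $E_k$ carry at least half of $\int G^p$. Summing (\ref{piece}) over $k$ and using (\ref{pou}), we obtain
$$\|G\|_{L^p}\lesssim(L/t)^{1/p}\f_{T,p}(Ct)\|f\|_{L^p}.$$
Since $(L/t)^{1/p}=t^{\kappa_p}$, the theorem follows.
\end{proof}

\begin{remark}
To estimate $T_{W,p}$ we used the weak type inequality only for scalar multiples $uW$ of the given weight. So Theorem \ref{ws} also holds inside any class of matrix weights that is closed under multiplication by scalar functions.
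\end{remark}

\section{Scalar weights}
In this section we prove Theorems \ref{exact} and \ref{scale} and Corollary \ref{comp}. Given $t$, we call a positive function $h$ \emph{flat} on a set $E$ if $\sup_Eh\le2^{Nt}\inf_Eh<\infty$. The parameter $N$ will always be bounded in terms of $d$, $p$ and $\beta$. Products and real powers of flat functions are flat.

\begin{lemma}\label{flat}
Let $1\le p<\infty$, $[w]_{A_p}\le t$ and $f\in{\mathcal D}$, and suppose that $0<g\le|Tf|$ on~$E$.
\begin{enumerate}[\rm(a)]
\item If $g$ is flat on $E$, then $\int_Eg^pw\lesssim\psi_{T,p}(t)^p\int|f|^pw$.
\item If $\beta\ne0$ and $w^\beta g$ is flat on $E$, then $\int_Eg^pw\lesssim\f^\beta_{T,p}(Ct)^p\int|f|^pw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\la:=\inf_Eg$. The sets $\Omega_j:=\{2^{(j-1)t}\la<|Tf|\le2^{jt}\la\}$, $j\ge0$, cover almost all of $E$. On $E\cap\Omega_j$ we have $g\le\min(1,2^{(N+1-j)t})|Tf|$. Apply the definition of $\psi_{T,p}$ to each $\Omega_j$ and sum over $j$.

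(b) By monotone convergence we may assume that $E$ is bounded and that $g^pw$ is integrable on $E$. We may also assume that $|E|>0$.

If $p=1$, we first reduce to a continuous weight. Let $w_\e(x):=\av w_{x+[-\e,\e]^d}$. This weight is positive and continuous, and $Mw_\e\le(Mw)_\e\le tw_\e$. Also $w_\e\to w$ a.e. and in $L^1_{\rm loc}$. For small $\e$ we therefore have $\int|f|w_\e\le2\int|f|w$, and the part of $E$ where $w/2\le w_\e\le2w$ carries half of $\int_Egw$. We replace $w$ by $w_\e$ and $E$ by this part.

Since $w^\beta g$ is flat and $\beta\ne0$, there is $a:E\to[1,2^{Nt/|\beta|}]$ such that $(aw)^\beta g$ equals a constant $\alpha$ on $E$. Apply Lemma \ref{lift} with $\mu=g^pw$ and $\nu=|f|^pw$, and put $v:=uw$. Then $[v]_{A_p}\lesssim t$, and $v^\beta|Tf|\ge v^\beta g\simeq\alpha$ on $E'$. Hence
$$\int_Eg^pw\lesssim\int_{E'}g^pv\simeq\alpha^p\int_{E'}v^{1-p\beta}\lesssim\f^\beta_{T,p}(Ct)^p\int|f|^pv\lesssim\f^\beta_{T,p}(Ct)^p\int|f|^pw.\qedhere$$
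\end{proof}

For $p<2$ the partition in Section 4 loses the factor $L/t$. The next lemma avoids this loss by localizing the dual function $wg^{p-1}$ instead of $wg^p$. The two majorants in its proof are the ones used in sharp extrapolation, see \cite{D11}.

\begin{lemma}\label{part}
Let $1\le p<\infty$ and $[w]_{A_p}\le t$, and let $f,g\in L^p(w)$ be non-negative and nonzero. There are weights $w_k$ and sets $E_k\subset\{g>0\}$, $k\in{\mathbb Z}$, such that
\begin{enumerate}[\rm(i)]
\item $[w_k]_{A_p}\lesssim t$;
\item on $E_k$ we have $w_k\simeq w$, and $wg^{p-1}$ is flat there with $N=1$;
\item $\int g^pw\le2\sum_k\int_{E_k}g^pw$ and $\sum_k\int f^pw_k\lesssim\int f^pw$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is unchanged if $f$ and $g$ are multiplied by positive constants, so we assume that both have norm $1$ in $L^p(w)$.

For $p>1$ let $\sigma:=w^{-\frac1{p-1}}$ and $Z:=wg^{p-1}$. Then $\|Z\|_{L^{p'}(\sigma)}=1$. Let ${\mathcal R}$ and ${\mathcal R}'$ be the majorants in $L^p(w)$ and $L^{p'}(\sigma)$, and put
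$$A:=w({\mathcal R}f)^{p-1},\qquad B:={\mathcal R}'Z,\qquad\Omega:=\{{\mathcal R}f\le4g\}.$$
For $p=1$ put $Z=A=B:=w$ and $\Omega:=\{g>0\}$. In both cases,
\begin{gather}
A\le4^{p-1}Z\ \text{ and }\ Z\le B\ \text{ on }\Omega,\qquad\int_\Omega g^pw\ge\frac12,\label{ab1}\\
[w/A]_{A_p}\lesssim t,\qquad[B]_{A_1}\lesssim t,\qquad\int\frac BAf^pw\le2.\label{ab2}
\end{gather}
For $p=1$ this is immediate. For $p>1$ it follows from (\ref{rdf}). Indeed,
$$\int_{\Omega^c}g^pw\le4^{-p}\int({\mathcal R}f)^pw\le\frac12,\qquad[({\mathcal R}f)^{1-p}]_{A_p}\le[{\mathcal R}f]_{A_1}^{p-1}\lesssim t.$$
Further, $[B]_{A_1}\lesssim[\sigma]_{A_{p'}}^{p-1}\le t$, and the last integral in (\ref{ab2}) is at most $\int Bf\le2$.

Let $\theta:=\frac1{1+c_dt}$, so that $\theta t\le1$ and $\theta t\simeq1$. Define
$$w_k:=w\min\Big\{1,\Big(\frac{2^{kt}}A\Big)^\theta,\Big(\frac B{2^{kt}}\Big)^\theta\Big\},\qquad E_k:=\Omega\cap\{2^{kt}\le Z<2^{(k+1)t}\}.$$

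Since $wA^{-\theta}=w^{1-\theta}(w/A)^\theta$, (\ref{geom}) and (\ref{ab2}) give $[wA^{-\theta}]_{A_p}\lesssim t$. Next, $1/\theta$ is conjugate to the exponent $r$ of Proposition \ref{rh}. Hence, for every cube $Q$,
$$\av{wB^\theta}_Q\le2\av w_Q\av B_Q^\theta\le2[B]_{A_1}^\theta\av w_Q\operatorname{ess\,inf}_QB^\theta.$$
As $[B]_{A_1}^\theta\lesssim1$, it follows that $[wB^\theta]_{A_p}\lesssim t$. Now (i) follows from (\ref{min}).

On $E_k$, (\ref{ab1}) gives $B\ge2^{kt}$ and $A\le4^{p-1}2^{(k+1)t}$. Since $\theta t\le1$, this proves (ii). The first part of (iii) is contained in (\ref{ab1}). For the second part,
$$\sum_k\frac{w_k}w\le\Big(\frac BA\Big)^{\theta/2}\sum_k2^{-\theta|kt-\log_2\sqrt{AB}|}\lesssim\Big(\frac BA\Big)^{\theta/2}\le1+\frac BA.$$
Integrating against $f^pw$ and using (\ref{ab2}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{exact} and \ref{scale}]
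Theorem \ref{exact} is the case $\beta=\frac1p$ of Theorem \ref{scale}, so we prove the latter. Let $[w]_{A_p}\le t$ and $f\in{\mathcal D}$, and let $0\le g\le|Tf|$ with $0<\|g\|_{L^p(w)}<\infty$. Apply Lemma \ref{part} to $|f|$ and $g$.

If $g$ is flat on every $E_k$, we apply Lemma \ref{flat}(a) to each weight $w_k$, with $Ct$ in place of $t$, and sum over $k$. This gives
\begin{equation}\label{conca}
\int g^pw\lesssim\sum_k\int_{E_k}g^pw_k\lesssim\psi_{T,p}(Ct)^p\sum_k\int|f|^pw_k\lesssim\psi_{T,p}(Ct)^p\int|f|^pw.
\end{equation}
If $w^\beta g$ is flat on every $E_k$, then so is $w_k^\beta g$, and Lemma \ref{flat}(b) gives in the same way
\begin{equation}\label{concb}
\int g^pw\lesssim\f^\beta_{T,p}(Ct)^p\int|f|^pw.
\end{equation}
We now make three choices of $g$.

\vskip1mm
{\bf Case 1.} Let $\beta(p-1)\ne1$ and $\alpha>0$. Take $g=\alpha w^{-\beta}\chi_E$, where $E\subset\{w^\beta|Tf|>\alpha\}$ and $\int_Ew^{1-p\beta}$ is positive and finite. On $E_k$ the function $wg^{p-1}=\alpha^{p-1}w^{1-\beta(p-1)}$ is flat. Hence $w$ is flat there, and so is $g$. Since $\int g^pw=\alpha^p\int_Ew^{1-p\beta}$, (\ref{conca}) shows that $\f^\beta_{T,p}\preceq\psi_{T,p}$.

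\vskip1mm
{\bf Case 2.} Take $g=|Tf|\chi_E$, where $E$ is a bounded subset of $\{\la<|Tf|\le2^t\la\}$. On $E_k$ both $g$ and $wg^{p-1}$ are flat. Hence $w$ is flat there, and so is $w^\beta g$. By (\ref{concb}), $\psi_{T,p}\preceq\f^\beta_{T,p}$.

\vskip1mm
{\bf Case 3.} Let $\beta(p-1)=1$. For every $g$ the function $w^\beta g=(wg^{p-1})^\beta$ is flat on $E_k$. Letting $g$ increase to $|Tf|$ in (\ref{concb}), we get ${\mathcal S}_{T,p}\preceq\f^\beta_{T,p}$. The converse is Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
Lemma \ref{flat}(a) with $g=\alpha$ and $E=\{|Tf|>\alpha\}$ gives ${\mathcal N}_{T,p}(t)\lesssim\psi_{T,p}(t)$. Splitting $\{\la<|Tf|\le2^t\la\}$ into at most $t+1$ dyadic layers gives
$$\psi_{T,p}(t)^p\le2^p(t+1){\mathcal N}_{T,p}(t)^p.$$
It remains to apply Theorem \ref{exact}.
\end{proof}

\begin{remark}
Theorem \ref{exact} gives a short proof of the endpoint lower bound of \cite{LLOR23}. On $\R$ let $f=\chi_{[0,1]}$, and let $w=1$ on $[0,1]$ and $w=t$ elsewhere. Then $[w]_{A_1}\le t$ and $\|f\|_{L^1(w)}=1$. Since $Mf(x)=1/x$ for $x>1$,
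$$\psi_{M,1}(t)\ge t\int_1^{2^t}\frac{dx}x=t^2\log2.$$
Hence $\f_{M,1}(t)\gtrsim t^2$. The same pair works for the Hilbert transform.
\end{remark}

\section{Classical operators}
\begin{proof}[Proof of Theorem \ref{appl}]
We begin with optimality. If $\f_{T,p}(t)\lesssim t^{\gamma'}$, then Theorem \ref{ws} gives ${\mathcal S}_{T,p}(t)\lesssim t^{\gamma'+\kappa_p}$. The sharp strong type exponents in the four cases are known to be
\begin{enumerate}[\rm(i)]
\item $1+\frac1{p(p-1)}$, by \cite{CIM18} and \cite[Corollary 1.2]{BYY26a};
\item $(m+1)\max(1,\frac1{p-1})$, attained by commutators of Riesz transforms \cite{CPP12};
\item $\max(\frac12,\frac1{p-1})$, by \cite{L11};
\item $\frac32$, attained by a fixed kernel in every dimension \cite[Theorem 1]{HL26}.
\end{enumerate}
Each of these numbers equals $\gamma+\kappa_p$. Therefore $\gamma'\ge\gamma$.

We turn to the upper bounds. In (i) the bound is Theorem \ref{thm:A}(c). In (iv), and in (iii) for $p\ge2$, it is the strong type bound just quoted. In (iii) for $p<2$, Lacey and Scurry \cite{LS12} proved that ${\mathcal N}_{T,p}(t)\lesssim t^{1/p}$, and Corollary \ref{comp} gives $\f_{T,p}(t)\lesssim t^{2/p}$.

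For (ii) we use the conjugation method, as in \cite{CPP12}. Let $U$ be the Calder\'on--Zygmund operator, and assume that $\|b\|_{BMO}=1$ and $[w]_{A_p}\le t$. With $c$ and $L$ as in Lemma \ref{tilt}, put $\e:=c/(pL)$. The commutator is given by
$$Tf=\frac{m!}{2\pi i}\int_{|z|=\e}e^{zb}U(e^{-zb}f)\frac{dz}{z^{m+1}}.$$
For $|z|=\e$ the weight $w_z:=e^{pb\operatorname{Re}z}w$ has $[w_z]_{A_p}\le4^pt$, and $\|e^{-zb}f\|_{L^p(w_z)}=\|f\|_{L^p(w)}$. So Theorem \ref{thm:A}(b) gives
$$\|w^{1/p}e^{zb}U(e^{-zb}f)\|_{L^{p,\infty}}=\|w_z^{1/p}U(e^{-zb}f)\|_{L^{p,\infty}}\lesssim t^{\max(1,\frac2p)}\|f\|_{L^p(w)}.$$
The space $L^{p,\infty}$ is normable for $p>1$. Integrating in $z$, we obtain
$$\f_{T,p}(t)\lesssim L^mt^{\max(1,\frac2p)}=t^\gamma.\qedhere$$
\end{proof}

\end{document}
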